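\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}
\newcommand\re{\mathbb R}
\newcommand\z{\mathbb Z}
\newcommand\D{\mathbb D}
\newcommand\eps{\varepsilon}
\newcommand\cF{\mathcal F}
\newcommand\ff{\mathbf f}

\title[Lebesgue points without doubling]
{Lebesgue points and quasicontinuity of Besov and Triebel--Lizorkin functions: the sharp range, without doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<s,p<\infty$ and $0<q\le\infty$. We prove that functions in the Haj\l asz--Besov space $N^s_{p,q}$, or in the Haj\l asz--Triebel--Lizorkin space $M^s_{p,q}$, have generalized Lebesgue points quasieverywhere on every doubling metric measure space if and only if $s<\max\{1,1/p\}$ or the space is $M^{1,p}$. In this range the measure need not be doubling. Quasievery point is an $L^p$-Lebesgue point for any measure on a geometrically doubling space. The same holds on any metric measure space if averages are normalized by balls enlarged by a factor $\lambda>2$, but not for $\lambda=2$. Quasicontinuous representatives exist on all metric measure spaces in the same range, with the exception of $N^s_{p,\infty}$.
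\end{abstract}

\maketitle

\section{Introduction}

A function in $W^{1,p}(\re^n)$ can be recovered from its averages over small balls outside a set of zero $p$-capacity, and the resulting representative is quasicontinuous, see \cite{AH}. The usual proof combines a dense class of continuous functions with a capacitary estimate for a maximal operator. Kinnunen and Latvala \cite{KL} carried this scheme over to metric spaces with a doubling measure. In this paper, we ask which assumptions on the measure and on the smoothness are really needed.

We work with the Haj\l asz--Besov spaces $N^s_{p,q}(X)$ and the Haj\l asz--Triebel--Lizorkin spaces $M^s_{p,q}(X)$ of \cite{KYZ}, which include the Haj\l asz spaces $M^{s,p}=M^s_{p,\infty}$. Throughout,
\[
0<s,p<\infty,\qquad 0<q\le\infty,\qquad \cF\in\{N^s_{p,q},M^s_{p,q}\},
\]
$\dot\cF$ is the corresponding homogeneous space and $C_\cF$ the corresponding capacity; see Section \ref{sec:prelim}. When $p$ is small, these functions may fail to be locally integrable, and averages are replaced by the $\gamma$-medians
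\[
m_u^\gamma(B)=\inf\big\{a\in\re:\mu(\{x\in B:u(x)>a\})<\gamma\mu(B)\big\},\qquad 0<\gamma\le1/2.
\]

Our starting point is a theorem of Heikkinen, Koskela and Tuominen \cite[Theorem 1.2]{HKT}. Suppose that $\mu$ is doubling, and that either $s<1$ and $q<\infty$, or $s\le1$ and $\cF=M^{s,p}$. They proved that each $u\in\dot\cF(X)$ has a quasicontinuous representative $u^*$ such that quasievery $x$ is a generalized Lebesgue point, that is,
\begin{equation}\label{medlim}
\lim_{r\to0}m_u^\gamma(B(x,r))=u^*(x)\qquad\text{for all }0<\gamma\le1/2.
\end{equation}
Our first main result removes the doubling condition from the measure and extends the range to
\begin{equation}\label{range}
s<\sigma_p:=\max\{1,1/p\}\qquad\text{or}\qquad\cF=M^{1,p}.
\end{equation}

\begin{theorem}\label{main}
Let $X$ be any metric measure space, assume \eqref{range} and let $u\in\dot\cF(X)$. There are a representative $u^*$ of $u$ and a set $E$ with $C_\cF(E)=0$ such that the following hold.
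\begin{itemize}
\item[a)] For every $x\in X\setminus E$ and every $\lambda>2$,
\begin{equation}\label{leb}
\lim_{r\to0}\frac1{\mu(B(x,\lambda r))}\int_{B(x,r)}|u-u^*(x)|^p\,d\mu=0.
\end{equation}
\item[b)] If the metric space $X$ is geometrically doubling, then every $x\in X\setminus E$ satisfies \eqref{leb} with $\lambda=1$, and hence also \eqref{medlim}.
\item[c)] If $\cF\ne N^s_{p,\infty}$, then $u^*$ is $\cF$-quasicontinuous.
\end{itemize}
\end{theorem}

A space that carries a doubling measure is geometrically doubling, so b) and c) contain \cite[Theorem 1.2]{HKT}. They also apply, for instance, to the support of any Radon measure in $\re^n$ or in the Heisenberg group.

The earlier results on Lebesgue points for these spaces that we know of all assume a doubling measure. Haj\l asz spaces are treated in \cite{KL}, \cite{KT} and \cite{BK}, gradients in quasi-Banach function spaces in \cite{He}, generalized smoothness in \cite{LYY}, and Besov spaces with $q=p$ in \cite{BBS}. For $M^{s,p}$ with $p>1$ and arbitrary $s$, and for Besov spaces with $q=\infty$ on Ahlfors regular spaces, the Hausdorff dimension of the exceptional set is estimated in \cite{Pr} and \cite{HP}, respectively. For the Euclidean theory, see \cite{AH}, \cite{HN} and \cite{Ne}. The special case $\cF=M^{s,p}$, $s\le1$, of part c) follows from a known argument based on H\"older extension, see \cite{H} and \cite{He}.
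\medskip

Our second main result shows that none of the restrictions in Theorem \ref{main} can be dropped.

\begin{theorem}\label{sharp}
In each of the following cases, there are a compact metric measure space $X$ and a characteristic function $u\in\cF(X)$ with the stated properties.
\begin{itemize}
\item[a)] If \eqref{range} fails: $\mu$ is doubling, and $\lim_{r\to0}m_u^{1/2}(B(x,r))$ fails to exist on a set of positive $\cF$-capacity.
\item[b)] If \eqref{range} fails or $\cF=N^s_{p,\infty}$: $\mu$ is doubling, and $u$ has no $\cF$-quasicontinuous representative.
\item[c)] For every $\cF$: on a set of positive $\cF$-capacity, the medians of $u$ have no limit, and \eqref{leb} fails for $\lambda=2$ whatever the value $u^*(x)$ is.
\end{itemize}
\end{theorem}

In c), the number of balls of radius $r$ needed to cover $X$ can be made to grow arbitrarily slowly as $r\to0$. Thus the geometric doubling constant in Theorem \ref{main} b) cannot be allowed to blow up at any rate.

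We use no norm approximation, and we do not address the approximation theorem \cite[Theorem 1.1]{HKT}. Instead, we control $u$ by a potential built from the \emph{infima} of its gradient over balls, and show that this potential has a lower semicontinuous majorant in $\cF(X)$. This also gives the following result.

\begin{theorem}\label{indep}
Let $s<\sigma_p$. There is a constant $C=C(s,p,q)$ such that
\[
C_{M^{s,p}}(E)\le C_{M^s_{p,q}}(E)\le C\,C_{M^{s,p}}(E)
\]
for every subset $E$ of every metric measure space.
\end{theorem}

In $\re^n$, the independence of $q$ is classical, see \cite[Chapter 4]{AH} and \cite{Ne}; the idea of proving it with majorants is due to Netrusov. In metric spaces, Lehrb\"ack, Mohanta and V\"ah\"akangas \cite{LMV} proved it for relative capacities of compact sets when $s<1$, $p,q>1$ and $\mu$ satisfies doubling and reverse doubling conditions.
\medskip

Section \ref{sec:prelim} contains definitions and elementary inequalities. The majorants are constructed in Section \ref{sec:pot}. In Section \ref{sec:qc}, we define $u^*$ and prove Theorem \ref{main} c) and Theorem \ref{indep}. The proof of Theorem \ref{main} is completed in Section \ref{sec:leb}. Section \ref{sec:ex} contains the examples that prove Theorem \ref{sharp}.

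\section{Preliminaries}\label{sec:prelim}

\subsection{Basic assumptions}
By a \emph{metric measure space} we mean a metric space $(X,d)$ with a Borel regular outer measure $\mu$ such that $0<\mu(B)<\infty$ for all open balls $B=B(x,r)$. Such a space is separable. The measure is \emph{doubling} if $\mu(B(x,2r))\le C\mu(B(x,r))$ for all $x$ and $r$. The space is \emph{geometrically doubling} if every ball can be covered by a fixed number of balls of half the radius. Neither property is assumed unless we say so.

We write $\|\cdot\|_p$ for the (quasi)norm of $L^p(X)$ and $a_+=\max\{a,0\}$. The letter $C$ stands for constants that may change from line to line. In Sections \ref{sec:pot} and \ref{sec:qc}, they depend only on $s$, $p$ and $q$.

\subsection{Function spaces}
\begin{definition}
Let $u$ be measurable and finite almost everywhere. Measurable functions $g_k\ge0$, $k\in\z$, form a \emph{fractional $s$-gradient} of $u$, written $(g_k)\in\D^s(u)$, if
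\begin{equation}\label{grad}
|u(x)-u(y)|\le d(x,y)^s(g_k(x)+g_k(y))
\end{equation}
whenever $2^{-k-1}\le d(x,y)<2^{-k}$ and $x,y$ lie outside a fixed null set. Set
\[
\|u\|_{\dot N^s_{p,q}}=\inf\|(g_k)\|_{l^q(L^p)},\qquad
\|u\|_{\dot M^s_{p,q}}=\inf\|(g_k)\|_{L^p(l^q)},
\]
with infima over $\D^s(u)$, and $\|u\|_\cF=\|u\|_p+\|u\|_{\dot\cF}$. The spaces $\dot\cF(X)$ and $\cF(X)$ are defined by the finiteness of these quantities.
\end{definition}

We refer to $\cF=N^s_{p,q}$ as the Besov case and to $\cF=M^s_{p,q}$ as the Triebel--Lizorkin case.

\subsection{Inequalities}
We fix $\rho=\min\{1,p,q\}$. The norms of $L^p$, $l^q(L^p)$ and $L^p(l^q)$ all satisfy
\begin{equation}\label{tri}
\Big\|\sum_jf_j\Big\|^\rho\le\sum_j\|f_j\|^\rho.
\end{equation}
By Young's inequality in $l^{q/\rho}$, for each $\theta>0$,
\begin{equation}\label{young}
\Big\|\Big(\Big(\sum_i2^{-|k-i|\theta}c_i^\rho\Big)^{1/\rho}\Big)_k\Big\|_{l^q}\le C(\theta,\rho)\|(c_i)\|_{l^q},\qquad c_i\ge0.
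\end{equation}
The next lemma will be used to add up functions that live on the level sets of a given function.

\begin{lemma}\label{levels}
Let $p<P<\infty$, $K>0$ and $0\le f\in L^p(X)$. Suppose that, for each $m\in\z$, the function $h_m\ge0$ vanishes almost everywhere outside $\{f>2^m\}$ and $\|h_m\|_P\le K\mu(\{f>2^m\})^{1/P}$. Then
\[
\Big\|\sum_m2^mh_m\Big\|_p\le\Big\|\Big(\sum_m(2^mh_m)^\rho\Big)^{1/\rho}\Big\|_p\le C(p,P,\rho)K\|f\|_p.
\]
\end{lemma}

\begin{proof}
The first inequality holds because $\rho\le1$. For the second, we may assume that $K=1$. Let $\theta=(P-p)/(2P)$ and $H=\sup_m2^mh_m(2^{-m}f)^\theta$. Almost everywhere,
\[
\sum_m(2^mh_m)^\rho\le H^\rho\sum_{2^m<f}(2^m/f)^{\theta\rho}\le CH^\rho.
\]
Since $ab\le a^{P/p}+b^{P/(P-p)}$ for $a,b\ge0$, we also have
\[
H^p\le\sum_{2^m<f}2^{mp}\big(h_m^P+(2^{-m}f)^{p/2}\big)\le\sum_m2^{mp}h_m^P+Cf^p.
\]
Now integrate and use $\sum_m2^{mp}\mu(\{f>2^m\})\le C\|f\|_p^p$.
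\end{proof}

\subsection{Capacity}
As in \cite{HKT}, the $\cF$-capacity of $E\subset X$ is
\[
C_\cF(E)=\inf\{\|v\|_\cF^p:v\ge1\text{ in a neighbourhood of }E\},
\]
and the functions $v\in\cF(X)$ in the infimum are called \emph{admissible} for $E$. \emph{Quasieverywhere} means outside a set of capacity zero. A function is \emph{$\cF$-quasicontinuous} if there are sets $U$ of arbitrarily small capacity such that its restriction to $X\setminus U$ is continuous. These sets may be taken open.

Clearly $\mu(E)\le C_\cF(E)$. Adding the absolute values of admissible functions, and adding their gradients, we obtain from \eqref{tri} that
\begin{equation}\label{subadd}
C_\cF\Big(\bigcup_jE_j\Big)^{\rho/p}\le2\sum_jC_\cF(E_j)^{\rho/p};
\end{equation}
compare \cite[Lemma 6.4]{HKT}.

\subsection{$\gamma$-median}
If $0<\gamma\le1/2$ and $\mu(\{x\in B:|u(x)-c|>\eps\})<\gamma\mu(B)$, then $|m_u^\gamma(B)-c|\le\eps$. By Chebyshev's inequality, \eqref{leb} with $\lambda=1$ therefore implies \eqref{medlim}.

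\section{Potentials and their majorants}\label{sec:pot}

For a sequence $\ff=(f_i)_{i\ge0}$ of nonnegative measurable functions, define
\[
W\ff(x)=\sum_{i\ge0}2^{-is}\essinf_{B(x,2^{-i})}f_i,\qquad x\in X,
\]
and
\[
\|\ff\|_*=\begin{cases}\|(f_i)\|_{l^q(L^p)}&\text{in the Besov case},\\ \|\sup_if_i\|_p&\text{in the Triebel--Lizorkin case}.\end{cases}
\]
In the second case, $\|\ff\|_*$ does not involve $q$. The aim of this section is the following theorem.

\begin{theorem}\label{major}
Assume \eqref{range} and let $\|\ff\|_*<\infty$. There is a lower semicontinuous function $v\colon X\to[0,\infty]$ such that $v\ge W\ff$ everywhere and $\|v\|_\cF\le C\|\ff\|_*$. Consequently,
\begin{equation}\label{weak}
C_\cF(\{W\ff>t\})\le Ct^{-p}\|\ff\|_*^p\qquad\text{for all }t>0,
\end{equation}
and $W\ff<\infty$ quasieverywhere.
\end{theorem}

We begin with two lemmas on cut-off functions. In both, we assume that $s<\sigma_p$ and fix $P>p$ so close to $p$ that
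\[
\eta=\sigma_P-s>0.
\]
Given an open set $\Omega$ of finite measure, we write
\[
\delta(x)=\min\{1,\dist(x,X\setminus\Omega)\},\qquad S_i=\{2^{-i-2}<\delta<2^{-i+1}\},\quad i\ge0,
\]
with $\delta=1$ if $\Omega=X$. The function $\delta$ is $1$-Lipschitz, the sets $S_i$ lie in $\Omega$, and no point belongs to more than three of them.

\begin{lemma}\label{cutoff}
For each $i\ge0$, there are a lower semicontinuous function $\psi_i$ and Borel functions $e_{i,k}\ge0$, $k\ge i+2$, such that $e_{i,k}=0$ outside $S_i$ and
\begin{gather}
\chi_{\{\delta\ge2^{-i}\}}\le\psi_i\le\chi_{\{\delta>2^{-i-1}\}},\label{c1}\\
2^{-is}|\psi_i(x)-\psi_i(y)|\le2^{-ks}e_{i,k}(x)\quad\text{whenever }d(x,y)<2^{-k},\label{c2}\\
\|e_{i,k}\|_P\le C2^{-(k-i)\eta}\mu(S_i)^{1/P}.\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
Suppose first that $P\ge1$, so that $\eta=1-s$. The function $\psi_i=\min\{1,(2^{i+1}\delta-1)_+\}$ is $2^{i+1}$-Lipschitz, and it is constant on $B(x,2^{-i-2})$ when $x\notin S_i$. Hence we can take $e_{i,k}=2^{1-(k-i)\eta}\chi_{S_i}$.

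Suppose then that $P<1$, so that $\eta=1/P-s$. Consider the finite Borel measure $\nu(A)=\mu(S_i\cap\delta^{-1}(A))$ on $\re$. By the weak type $(1,1)$ inequality for its Hardy--Littlewood maximal function on the line, there is $t\in(2^{-i-1},2^{-i})$ such that
\[
\nu((t-r,t+r))\le C2^ir\mu(S_i)\qquad\text{for all }r>0.
\]
Let $\psi_i=\chi_{\{\delta>t\}}$ and $e_{i,k}=2^{(k-i)s}\chi_{\{|\delta-t|<2^{-k}\}}$. If $\psi_i(x)\ne\psi_i(y)$, then $|\delta(x)-t|\le d(x,y)$, which gives \eqref{c2}. For $k\ge i+2$, the set $\{|\delta-t|<2^{-k}\}$ lies in $S_i$ and has measure at most $C2^{i-k}\mu(S_i)$, which gives \eqref{c3}.
\end{proof}

\begin{lemma}\label{block}
The function $w=\sum_{i\ge0}2^{-is}\psi_i$ satisfies $w\le C\chi_\Omega$. It has a fractional $s$-gradient $(g_k)$ that vanishes outside $\Omega$ and satisfies
\[
\|(g_k)\|_{L^P(l^\rho)}\le C\mu(\Omega)^{1/P}.
\]
\end{lemma}

\begin{proof}
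By \eqref{c1}, $w\le C\delta^s\le C\chi_\Omega$. Let $2^{-k-1}\le d(x,y)<2^{-k}$, with $\delta(y)\le\delta(x)$. If $2^k\delta(x)\le4$, we use the bound $|w(x)-w(y)|\le C\delta(x)^s$. Otherwise $\delta(y)>2^{1-k}$, so $\psi_i(x)=\psi_i(y)=1$ for $i\ge k-1$, and we apply \eqref{c2} to the remaining terms. Thus the functions
\[
g_k=C(2^k\delta)^s\chi_{\{2^k\delta\le4\}}+2^s\sum_{0\le i\le k-2}e_{i,k}
\]
form a fractional $s$-gradient of $w$. Summing a geometric series, we get
\[
\sum_kg_k^\rho\le C\chi_\Omega+C\sum_{i\ge0}H_i^\rho,\qquad\text{where }H_i^\rho=\sum_{k\ge i+2}e_{i,k}^\rho.
\]
Minkowski's inequality in $L^{P/\rho}$ and \eqref{c3} give $\|H_i\|_P^P\le C\mu(S_i)$. At each point, at most three of the functions $H_i$ are nonzero. Hence
\[
\|(g_k)\|_{L^P(l^\rho)}^P\le C\mu(\Omega)+C\sum_i\mu(S_i)\le C\mu(\Omega).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{major}]
For $0\le f\in L^p(X)$ and $m\in\z$, let $\Omega_m(f)$ be the union of all balls in which $f>2^m$ almost everywhere, and let $\delta_m$ be the function $\delta$ of this open set. By separability, $f>2^m$ almost everywhere in $\Omega_m(f)$. In particular, $\Omega_m(f)$ has finite measure. Since $a\le\sum_{2^m<a}2^m\le2a$ for $a\ge0$, we have
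\begin{gather}
\sum_m2^m\chi_{\Omega_m(f)}\le2f\quad\text{almost everywhere},\label{up}\\
\essinf_{B(x,2^{-i})}f\le\sum_m2^m\chi_{\{\delta_m\ge2^{-i}\}}(x)\quad\text{for all }x\in X,\ i\ge0.\label{down}
\end{gather}
In each case below, $v$ is a sum of nonnegative lower semicontinuous functions, and so it is lower semicontinuous.
\smallskip

\emph{Case 1: $\cF=M^{1,p}$.} Let $f=\sup_if_i$ and $v=2\sum_m2^m\delta_m$. Then $v\ge W\ff$ by \eqref{down}. We have $\delta_m\le\chi_{\Omega_m(f)}$ and
\[
|\delta_m(x)-\delta_m(y)|\le d(x,y)\big(\chi_{\Omega_m(f)}(x)+\chi_{\Omega_m(f)}(y)\big).
\]
By \eqref{up}, $v\le4f$ almost everywhere and the constant sequence $g_k=4f$ belongs to $\D^1(v)$.
\smallskip

\emph{Case 2: $\cF=M^s_{p,q}$, $s<\sigma_p$.} Let $f=\sup_if_i$, let $w^m$ and $(g^m_k)_k$ be given by Lemma \ref{block} for $\Omega_m(f)$, and set $v=\sum_m2^mw^m$. Then $v\ge W\ff$ by \eqref{down} and \eqref{c1}, and $v\le Cf$ almost everywhere by \eqref{up}. The functions $g_k=\sum_m2^mg_k^m$ form a fractional $s$-gradient of $v$. With $h_m=\|(g_k^m)_k\|_{l^\rho}$, we have
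\[
\|(g_k)\|_{l^q}\le\|(g_k)\|_{l^\rho}\le\Big(\sum_m(2^mh_m)^\rho\Big)^{1/\rho}
\]
pointwise. Lemma \ref{levels} now gives $\|v\|_\cF\le C\|f\|_p$.
\smallskip

\emph{Case 3: $\cF=N^s_{p,q}$, $s<\sigma_p$.} Let $\psi_i^m$ and $e^m_{i,k}$ be given by Lemma \ref{cutoff} for the index $i$ and the set $\Omega_m(f_i)$. Set
\[
v_i=\sum_m2^m\psi_i^m,\qquad v=\sum_{i\ge0}2^{-is}v_i.
\]
Again $v\ge W\ff$. Also $v_i\le2f_i$ almost everywhere, so $\|v\|_p\le C\|\ff\|_*$ by \eqref{tri}. By \eqref{c2}, the functions
\[
g_k=2^s\sum_{0\le i\le k-2}\ \sum_m2^me^m_{i,k}+2^s\sum_{i\ge\max\{0,k-1\}}2^{(k-i)s}v_i
\]
form a fractional $s$-gradient of $v$. Lemma \ref{levels} and \eqref{c3} give $\|\sum_m2^me^m_{i,k}\|_p\le C2^{-(k-i)\eta}\|f_i\|_p$. Therefore
\[
\|g_k\|_p^\rho\le C\sum_{i\ge0}2^{-|k-i|\rho\min\{\eta,s\}}\|f_i\|_p^\rho,
\]
and \eqref{young} yields $\|v\|_\cF\le C\|\ff\|_*$.
\smallskip

Finally, the set $\{v>t\}$ is open, so $v/t$ is admissible for $\{W\ff>t\}$. This proves \eqref{weak}.
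\end{proof}

\section{Quasicontinuity and capacity}\label{sec:qc}

In this section and the next, we assume \eqref{range}. Let $u\in\dot\cF(X)$, and fix $(g_k)\in\D^s(u)$ whose norm $\|(g_k)\|$, in $l^q(L^p)$ or $L^p(l^q)$ according to the case, is finite. Let $Z$ be a null set outside which $u$ is finite and \eqref{grad} holds. The functions
\[
a_i=\sup_{k\ge i-2}2^{-ks}g_k,\qquad i\ge0,
\]
decrease with $i$, and
\begin{equation}\label{osc}
|u(x)-u(y)|\le a_i(x)+a_i(y)\qquad\text{if }x,y\notin Z\text{ and }d(x,y)<2^{2-i}.
\end{equation}
Moreover,
\begin{equation}\label{anorm}
\|(2^{is}a_i)\|_*\le C\|(g_k)\|.
\end{equation}
In the Besov case, this follows from \eqref{tri} and \eqref{young}. In the Triebel--Lizorkin case, it follows from
\begin{equation}\label{G}
a_i\le2^{-is}G,\qquad\text{where }G=4^s\sup_kg_k\in L^p(X).
\end{equation}
Set
\[
T_n(x)=\sum_{i\ge n}\essinf_{B(x,2^{-i})}a_i,\qquad X_0=\{T_0<\infty\}.
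\]
Since $T_0$ is the potential of the sequence $(2^{is}a_i)$, Theorem \ref{major} shows that $C_\cF(X\setminus X_0)=0$.

We define $u^*$ by approaching $x$ through points where the gradient is small. Chains of this kind go back to Haj\l asz's proof of the Sobolev embedding in \cite{H}.

\begin{lemma}\label{rep}
There is $u^*\colon X\to\re$ such that $u^*=u$ almost everywhere and, for all $x,x'\in X_0$ and $n\ge0$,
\begin{align}
|u(y)-u^*(x)|&\le a_n(y)+2T_n(x)&&\text{if }y\in B(x,2^{1-n})\setminus Z,\label{r1}\\
|u^*(x)-u^*(x')|&\le4T_n(x)+2T_n(x')&&\text{if }d(x,x')<2^{-n}.\label{r2}
\end{align}
\end{lemma}

\begin{proof}
Let $x\in X_0$. There are points $y_i\in B(x,2^{-i})\setminus Z$ with $\sum_ia_i(y_i)<\infty$. For any such sequence, \eqref{osc} with index $i+1$ gives
\[
|u(y_i)-u(y_{i+1})|\le a_i(y_i)+a_{i+1}(y_{i+1}),
\]
so $u(y_i)$ converges. If $(y_i')$ is another such sequence, then $|u(y_i)-u(y_i')|\le a_i(y_i)+a_i(y_i')\to0$. We let $u^*(x)$ be the common limit, and put $u^*=0$ outside $X_0$.

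For $y\in B(x,2^{1-n})\setminus Z$, the chain $y,y_n,y_{n+1},\dots$ gives
\[
|u(y)-u^*(x)|\le a_n(y)+2\sum_{i\ge n}a_i(y_i).
\]
Taking the infimum over the sequences, we obtain \eqref{r1}. If $d(x,x')<2^{-n}$, then \eqref{r1} applies to both $x$ and $x'$ for every $y\in B(x,2^{-n})\setminus Z$. Adding the two estimates and taking the infimum over $y$, we obtain \eqref{r2}.

Finally, $a_n\to0$ almost everywhere, because the sequence decreases and $\|a_n\|_p\to0$. Since $\mu(X\setminus X_0)=0$, the choice $y=x$ in \eqref{r1} shows that $u^*=u$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} c)]
We claim that $C_\cF(\{T_n>t\})\to0$ as $n\to\infty$, for each $t>0$. In the Besov case with $q<\infty$, this is \eqref{weak} applied to the tails of the sequence $(2^{is}a_i)$. In the Triebel--Lizorkin case, let $L>0$ and $f_i=(G-L)_+$ for all $i$. By \eqref{G}, $T_n\le CL2^{-ns}+W\ff$, and hence
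\[
\limsup_{n\to\infty}C_\cF(\{T_n>t\})\le Ct^{-p}\|(G-L)_+\|_p^p.
\]
Letting $L\to\infty$ proves the claim.

Given $\eps>0$, the claim and \eqref{subadd} allow us to choose integers $n_j$ such that the set $U=\bigcup_{j\ge1}\{T_{n_j}>1/j\}$ has capacity less than $\eps$. Each term of the series $T_0$ is finite everywhere, so $X\setminus U\subset X_0$. By \eqref{r2}, $|u^*(x)-u^*(x')|\le6/j$ whenever $x,x'\notin U$ and $d(x,x')<2^{-n_j}$. Thus $u^*$ is even uniformly continuous on $X\setminus U$.
\end{proof}

The same estimates describe the capacity in terms of potentials.

\begin{theorem}\label{capchar}
Assume \eqref{range}. For every $E\subset X$, the capacity $C_\cF(E)$ is comparable to
\[
\inf\{\|\ff\|_*^p:W\ff\ge1\text{ on }E\},
\]
with constants that depend only on $s$, $p$ and $q$.
\end{theorem}

\begin{proof}
One inequality is \eqref{weak} with $t=1/2$. For the other, let $u$ be admissible for $E$, and put $f_0=|u|+3a_0$ and $f_i=2^{is+1}a_i$ for $i\ge1$. Then $W\ff=\infty$ outside $X_0$. If $x\in E\cap X_0$, then $u^*(x)\ge1$ by the construction of $u^*$, and \eqref{r1} gives
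\[
1\le\essinf_{B(x,1)}(|u|+a_0)+2T_0(x)\le W\ff(x).
\]
By \eqref{anorm}, $\|\ff\|_*\le C(\|u\|_p+\|(g_k)\|)$. It remains to take the infimum over $(g_k)$ and $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
The first inequality holds because the $l^\infty$-norm does not exceed the $l^q$-norm. The second holds because, in the Triebel--Lizorkin case, the infimum in Theorem \ref{capchar} does not depend on $q$.
\end{proof}

\section{Lebesgue points}\label{sec:leb}

Thanks to Theorem \ref{major}, we need covering arguments at only one scale at a time. This is why $\mu$ can be arbitrary. The use of geometric doubling at a single scale is as in \cite{Al}. Normalization by enlarged balls comes from non-doubling harmonic analysis \cite{NTV}, where the threshold $2$ also appears \cite{Sa}.

In this section, either $\lambda>2$, or $\lambda=1$ and $X$ is geometrically doubling. Constants may now depend also on $\lambda$ and on the geometric doubling constant.

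\begin{lemma}\label{cover}
There are a positive integer $l$ and a constant $C$ with the following property. Let $h\ge0$ be measurable, $i\ge0$ and $F\subset X$. Suppose that for each $x\in F$ there is $r_x\in(2^{-i-1},2^{-i}]$ such that
\[
\mu(B(x,\lambda r_x))\le\int_{B(x,r_x)}h\,d\mu.
\]
Then the open set $V=\bigcup_{x\in F}B(x,2^{-i-l})$ satisfies $\mu(V)\le C\int_Xh\,d\mu$.
\end{lemma}

\begin{proof}
It is enough to find a countable set $D\subset F$ such that the balls $B(z,r_z)$, $z\in D$, have bounded overlap and the balls $B(z,\lambda r_z)$ cover $V$. In both cases, countability will follow from separability.

If $\lambda=1$, take $l=2$ and let $D$ be a maximal $2^{-i-2}$-separated subset of $F$. The balls $B(z,2^{-i-1})$, $z\in D$, cover $V$, and the balls $B(z,2^{-i})$ have bounded overlap by geometric doubling.

If $\lambda=2+2\theta$ with $\theta>0$, take $l$ such that $2^{-l}\le\theta/2$. Divide $(2^{-i-1},2^{-i}]$ into finitely many intervals whose endpoints have ratio at most $1+\theta$, and group the balls $B(x,r_x)$ accordingly. Starting from the largest radii, build a disjoint family by adding a maximal collection from each group in turn. Let $D$ be the set of the chosen centres. Every ball $B(x,r_x)$ meets some $B(z,r_z)$ with $z\in D$ and $r_x\le(1+\theta)r_z$. Then $d(x,z)<(2+\theta)r_z$ and $2^{-i-l}<\theta r_z$, so $B(x,2^{-i-l})\subset B(z,\lambda r_z)$.
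\end{proof}

\begin{lemma}\label{vanish}
Let $b_i\ge0$, $i\ge0$, be measurable. Suppose that the sequence $(2^{is}\|b_i\|_p)$ belongs to $l^q$ in the Besov case and to $l^p$ in the Triebel--Lizorkin case. Then, for quasievery $x$,
\[
\lim_{i\to\infty}\ \sup_{2^{-i-1}<r\le2^{-i}}\frac1{\mu(B(x,\lambda r))}\int_{B(x,r)}b_i^p\,d\mu=0.
\]
\end{lemma}

\begin{proof}
Fix $\eps>0$ and let $F_i$ be the set where the supremum exceeds $\eps$. By Lemma \ref{cover}, its $2^{-i-l}$-neighbourhood $V_i$ satisfies $\mu(V_i)\le C\eps^{-1}\|b_i\|_p^p$. Define
\[
f_0=\dots=f_{l-1}=0,\qquad f_{i+l}=2^{(i+l)s}\chi_{V_i}\quad\text{for }i\ge0.
\]
Then $\|\ff\|_*<\infty$; in the Triebel--Lizorkin case we use $\sup_if_i^p\le\sum_if_i^p$. Since $W\ff\ge\sum_i\chi_{F_i}$, Theorem \ref{major} shows that quasievery point belongs to only finitely many of the sets $F_i$. Apply this with $\eps=1/j$, $j\ge1$, and use \eqref{subadd}.
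\end{proof}

\begin{proof}[Proof of Theorem \ref{main} a) and b)]
The quotient in \eqref{leb} decreases with $\lambda$. By \eqref{subadd}, it therefore suffices to prove that \eqref{leb} holds quasieverywhere in $X_0$ for a fixed $\lambda$ as above.

In the Besov case, Lemma \ref{vanish} applies to $b_i=a_i$ by \eqref{anorm}. Since $T_i(x)\to0$ for $x\in X_0$, the assertion follows from \eqref{r1}.

In the Triebel--Lizorkin case, $(2^{is}\|a_i\|_p)$ need not belong to $l^p$, and we first improve \eqref{r1}. Fix $\eps>0$ and $n\ge0$ such that $A=\{T_n\le\eps\}$ is nonempty. Let $\Delta=\dist(\cdot,A)$ and
\[
b_i=(2\Delta)^sG\chi_{\{\Delta<2^{-i}\}},
\]
with $G$ as in \eqref{G}. Then $\sum_i2^{isp}b_i^p\le CG^p$, so Lemma \ref{vanish} applies to $(b_i)$. We claim that, for $x\in A$ and $i>n$,
\begin{equation}\label{better}
|u-u^*(x)|\le b_i+8\eps\qquad\text{almost everywhere in }B(x,2^{-i}).
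\end{equation}
Let $y\in B(x,2^{-i})\setminus Z$ with $G(y)<\infty$; note that $\Delta(y)<2^{-i}$. For any $j\ge i$ with $\Delta(y)<2^{-j}$, choose $x'\in A$ with $d(y,x')<2^{-j}$. Then $d(x,x')<2^{-n}$, and \eqref{r1}, \eqref{r2} and \eqref{G} give
\[
|u(y)-u^*(x)|\le a_j(y)+2T_j(x')+6\eps\le2^{-js}G(y)+8\eps.
\]
The infimum of $2^{-j}$ over these $j$ is at most $2\Delta(y)$, which proves \eqref{better}.

By \eqref{better} and Lemma \ref{vanish}, the upper limit of the quotient in \eqref{leb} is at most $C\eps^p$ quasieverywhere in $\{T_n\le\eps\}$. The union of these sets over $n$ is $X_0$. Taking $\eps=1/j$, $j\ge1$, and using \eqref{subadd} completes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

In this section, we prove Theorem \ref{sharp}. In each example $\mu(X)<\infty$ and $u=\chi_A$ for a Borel set $A$. If
\[
A_k=\{x\in A:\dist(x,X\setminus A)<2^{-k}\},
\]
then $(2^{(k+1)s}\chi_{A_k})\in\D^s(u)$. Hence
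\begin{align}
u&\in N^s_{p,\infty}(X)&&\text{if }\sup_k2^{ksp}\mu(A_k)<\infty,\label{in1}\\
u&\in\cF(X)&&\text{if }\sum_k\big(2^{ksp}\mu(A_k)\big)^{\rho/p}<\infty.\label{in2}
\end{align}
The median $m_u^\gamma(B)$ equals $1$ if $\mu(A\cap B)\ge\gamma\mu(B)$, and $0$ otherwise. Whenever $v\in\cF(X)$ is given, $(g_k)$ denotes a fractional $s$-gradient of $v$ of norm at most $2\|v\|_\cF$. In particular, $\sup_k\|g_k\|_p\le2\|v\|_\cF$.

The first example rests on the familiar fact that too much smoothness forces a function to be constant; compare \cite{GKZ}.

\begin{example}\label{interval}
For $a\ge1$, equip $X=[-1,1]$ with the measure given by
\[
\mu([-r,0])=r^a,\qquad\mu([0,r])=r^a\big(1+\tfrac14\sin\log r\big),\qquad0<r\le1.
\]
Its density is comparable to $|x|^{a-1}$, so it is doubling. Let $A=(0,1]$. Then $\mu(A_k)\le C\min\{1,2^{-ka}\}$, and $m_u^{1/2}(B(0,r))$ takes both values $0$ and $1$ for arbitrarily small $r$.
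\smallskip

(i) \emph{Suppose that \eqref{range} fails and that $\cF$ is not $N^{\sigma_p}_{p,\infty}$.} Take $a=1+sp$, so that $u\in\cF(X)$ by \eqref{in2}. We show that every $v\in\cF(X)$ is almost everywhere constant on each half of $X$.

Let $H>0$ and let $I$ be a compact interval such that $I+[0,H]$ lies in $(0,1)$ or in $(-1,0)$. For a positive integer $n$, let $h=H/n$ and $2^{-k-1}\le h<2^{-k}$. For almost every $x\in I$,
\[
|v(x+H)-v(x)|\le2h^s\sum_{j=0}^ng_k(x+jh).
\]
The $L^p$-norm of a sum of $n+1$ functions is at most $(n+1)^{\sigma_p}$ times the largest of their norms. Thus, for every $L\ge0$,
\[
\|v(\cdot+H)-v\|_{L^p(I,dx)}\le CLn^{1-s}+Cn^{\sigma_p-s}\|(g_k-L)_+\|_p,
\]
with $C$ independent of $n$ and $L$. If $s>\sigma_p$, take $L=0$ and let $n\to\infty$. If $s=\sigma_p$ and $q<\infty$, do the same, noting that $\|g_k\|_p\to0$. The only other possibility is $\cF=M^{s,p}$ with $s=1/p>1$. Then $\sup_kg_k\in L^p(X)$, and we let first $n\to\infty$ and then $L\to\infty$. In all cases the left-hand side vanishes, and the assertion follows.

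Each half has measure $1$, so every nonempty set has capacity at least $1$. Hence $C_\cF(\{0\})>0$, and quasicontinuous functions are continuous. But $u$ has no continuous representative.
\smallskip

(ii) \emph{Suppose that $p\le1$ and $\cF=N^{1/p}_{p,\infty}$.} Take $a=1$, so that $u\in\cF(X)$ by \eqref{in1}. Let $v$ be admissible for $\{0\}$. Choose $h=1/n$ so that $v\ge1$ on $(0,h)$, and let $k$ be as above. Since $p\le1$ and $sp=1$, for almost every $x\in(0,h)$ and all $0\le j<n$,
\[
1\le|v(x+jh)|^p+2h\sum_{i=0}^{n-1}g_k(x+ih)^p.
\]
Integrating over $(0,h)$ and summing over $j$, we get
\[
1\le\int_0^1(|v|^p+2g_k^p)\,dx\le C\|v\|_\cF^p.
\]
Hence $C_\cF(\{0\})>0$.
\end{example}

For the remaining endpoint, we use lattices of small cubes, in the spirit of the perforated domains of \cite{CM}.

\begin{example}\label{atoms}
Let $p>1$ and $\cF=N^1_{p,\infty}$. Fix an integer $n>p$ and let $Q=[0,1]^n$. Let $R_1,R_2,\dots$ be a sequence of dyadic subcubes of $Q$ in which each one occurs infinitely often. Divide $R_j$ into $L_j$ congruent cubes, called cells, of side $\ell_j$, and define $r_j$ by $L_jr_j^{n-p}=1$. Since $(r_j/\ell_j)^n=r_j^p/|R_j|$, we can choose the numbers $L_j$ so large that
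\[
r_j\le2^{-j-1}\ell_j\qquad\text{and}\qquad r_{j+1}\le2^{-j}r_j.
\]
The \emph{core} of a cell with centre $z$ is $z+[-r_j,r_j]^n$. Let $E$ be the set of points that belong to cores of infinitely many generations $j$.

For each cell of generation $j$, with centre $z$, place an atom of mass $(4r_j)^n$ at $(z,r_j)\in\re^{n+1}$. Let $A$ be the set of all atoms, identify $Q$ with $Q\times\{0\}$, and give $X=Q\cup A$ the maximum metric. The space $X$ is compact. Let $\mu$ be the sum of the point masses and the Lebesgue measure on $Q$. Generation $j$ has total mass $4^nr_j^p$, so $u\in\cF(X)$ by \eqref{in1}.

A ball of radius $r$ contains at most $(1+2r/\ell_j)^n$ atoms of generation $j$, and their mass is at most
\begin{equation}\label{mass}
C(r_j^n+2^{-jn}r^n).
\end{equation}
Let $x\in X$ have last coordinate $h$ and let $0<r\le2$. Summing \eqref{mass} over $r_j<r+h$, we see that $\mu(B(x,r))\le C(r+h)^n$. The reverse estimate comes from the atom at $x$ if $r\le2h$, and from the Lebesgue measure otherwise. Hence $\mu$ is doubling.

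If $x$ lies in a core of generation $j$, then $B(x,2r_j)$ contains an atom of mass $(4r_j)^n$, and so $m_u^{1/2}(B(x,2r_j))=1$. On the other hand, $B(x,r_j)$ contains only atoms of later generations, whose mass is $o(r_j^n)$ by \eqref{mass}. So $m_u^{1/2}(B(x,r_j))=0$ for large $j$. Thus the medians diverge at every point of $E$.

We show that $C_\cF(E)\ge1$. Let $v$ be admissible for $E$ and let $w=(1-v)_+$ on $Q$. The difference quotients of $w$ are bounded in $L^p$, so $w\in W^{1,p}((0,1)^n)$. Suppose that $w=0$ almost everywhere on the core of a cell $S$ of generation $j$. By the Sobolev--Poincar\'e inequality with exponent $np/(n-p)$, the mean $c$ of $w$ over $S$ satisfies $c^pr_j^{n-p}\le C\int_S|\nabla w|^p\,dx$. The Poincar\'e inequality then gives
\begin{equation}\label{cell}
\int_Sw^p\,dx\le C(\ell_j^p+\ell_j^nr_j^{p-n})\int_S|\nabla w|^p\,dx\le C|R_j|\int_S|\nabla w|^p\,dx.
\end{equation}

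Call a closed cube $D\subset Q$ \emph{active} if $\int_Dw^p\,dx>0$. We claim that every active cube $D$ contains active cores of arbitrarily high generation. If not, then for each dyadic cube $R\subset D$ we may choose a large $j$ with $R_j=R$ and sum \eqref{cell} over the cells, to get
\[
\int_Rw^p\,dx\le C|R|\int_R|\nabla w|^p\,dx.
\]
Summing over all dyadic $R\subset D$ of a given size, and letting the size tend to zero, we find that $D$ is not active. This proves the claim.

If $Q$ were active, we would obtain nested active cores that shrink to a point of $E$. This is impossible, because $w=0$ near $E$. Hence $v\ge1$ almost everywhere in $Q$, and $C_\cF(E)\ge1$.
\end{example}

The next example shows that, in $N^s_{p,\infty}$, quasicontinuity can fail even when quasievery point is a Lebesgue point.

\begin{example}\label{cantor}
Let $\cF=N^s_{p,\infty}$, with any $s$ and $p$. Let $X$ be the set of sequences $x=(x_1,x_2,\dots)$ of zeros and ones, with the uniform product measure $\mu$. Put $\theta=2^{-1/(2sp)}$ and $d(x,y)=\theta^n$, where $n$ is the first index with $x_n\ne y_n$. Then $X$ is compact and $\mu$ is doubling. Let
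\[
E_j=\{x:x_{j+1}=\dots=x_{2j}=0\},\qquad A=\bigcup_{j\ge3}E_j.
\]
We have $\dist(E_j,X\setminus E_j)\ge\theta^{2j}$ and $\mu(E_j)=2^{-j}=(\theta^{2j})^{sp}$. Thus $\mu(A)\le1/4$, and $u\in\cF(X)$ by \eqref{in1}.

Fix $j\ge3$. For $0\le l\le j$, let $\pi_l\colon X\to X$ replace the digits $x_{j+1},\dots,x_{j+l}$ by zeros. The image of $\mu$ under $\pi_l$ is at most $2^l\mu$, and $d(\pi_{l-1}x,\pi_lx)$ is either $0$ or $\theta^{j+l}$. Hence, for $v\in\cF(X)$ and $1\le l\le j$,
\[
\|v\circ\pi_l-v\circ\pi_{l-1}\|_p^p\le C2^l\theta^{(j+l)sp}\|v\|_\cF^p=C2^{(l-j)/2}\|v\|_\cF^p.
\]
By \eqref{tri}, $\|v\circ\pi_j\|_p\le C\|v\|_\cF$. So every open set $U$ satisfies
\[
\mu(U)+\mu(\pi_j^{-1}(U))\le C\,C_\cF(U),
\]
with $C$ independent of $j$.

Let $\tilde u$ be any representative of $u$, and let $U$ be an open set for which the right-hand side is less than $1/2$. Since $\pi_j$ maps $X$ into $A$, there is, for each $j\ge3$, a point $x$ such that $x,\pi_jx\notin U$, $\tilde u(x)=0$ and $\tilde u(\pi_jx)=1$. As $d(x,\pi_jx)\le\theta^j$, the restriction of $\tilde u$ to the compact set $X\setminus U$ is not continuous. Thus $\tilde u$ is not quasicontinuous.
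\end{example}

The last example is a tree whose degrees tend to infinity.

\begin{example}\label{tree}
Let $\cF$ be arbitrary. Choose positive numbers $r_n$, $n\ge0$, such that
\[
r_0=1,\qquad r_{n+1}\le r_n/8,\qquad r_{n+1}^{sp}\le r_n^{sp}/4,\qquad r_{n+1}/r_n\to0.
\]
Consider a tree with generations $Y_1,Y_2,\dots$, where $Y_1$ is the root and each vertex of $Y_n$ is joined to $8^n$ children by edges of length $r_n-r_{n+1}$. To each $z\in Y_n$, attach in addition a leaf $z'$ by an edge of length $2r_n$, and let $Y_n'$ be the set of these leaves. Let $X$ be the completion of $\bigcup_n(Y_n\cup Y_n')$ in the path metric, and let $K$ be the set of added points. Each $x\in K$ corresponds to an infinite branch $(z_n)$, $z_n\in Y_n$, with $d(x,z_n)=r_n$ and $d(x,z_n')=3r_n$.

The balls of radius $3r_n$ centred in $\bigcup_{m\le n}(Y_m\cup Y_m')$ cover $X$, so $X$ is compact. Their number depends only on $n$. By letting $r_n$ decrease fast enough, we can therefore make the covering numbers of $X$ grow as slowly as we wish.

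Define $\mu$ by spreading the masses
\[
\alpha_n=2^{-n}r_n^{sp}\qquad\text{and}\qquad\beta_n=2^{n-1}r_{n-1}^{sp}
\]
evenly over $Y_n$ and $Y_n'$, respectively. Note that $\beta_1=1$ and $\beta_{n+1}\le\beta_n/2$. Let $A$ be the union of the sets $Y_n$ with $n$ even. A point of $Y_n$ is at distance at least $r_n/2$ from all other points, so
\[
\sum_k\big(2^{ksp}\mu(A_k)\big)^{\rho/p}\le\sum_n\ \sum_{2^k<2/r_n}(2^{ksp}\alpha_n)^{\rho/p}\le C\sum_n2^{-n\rho/p}.
\]
Thus $u\in\cF(X)$ by \eqref{in2}.

Let $x\in K$. Apart from $z_n$ and points of $K$, the closed ball $\overline B(x,2r_n)$ contains only descendants of $z_n$ in $\bigcup_{m>n}Y_m$, and leaves attached to $z_{n+1}$ or to its descendants. Indeed, a leaf attached to any other descendant $z\in Y_m$ of $z_n$ is at distance $2r_n+r_m$ from $x$. Therefore
\[
\frac{\mu(\overline B(x,2r_n)\setminus\{z_n\})}{\mu(\{z_n\})}\le\frac1{\alpha_n}\sum_{m>n}(\alpha_m+8^{-n}\beta_m)\le\Big(\frac{r_{n+1}}{r_n}\Big)^{sp}+2^{1-n}\to0.
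\]
So there are radii $t_n\in(r_n,2r_n)$ with $\mu(\{z_n\})/\mu(B(x,2t_n))\to1$. Now $z_n\in B(x,t_n)$, and $u(z_n)$ alternates between $0$ and $1$. Hence $m_u^\gamma(B(x,t_n))$ diverges for every $\gamma$, and \eqref{leb} fails for $\lambda=2$ and every value of $u^*(x)$.

It remains to check that $C_\cF(K)>0$. Let $\nu$ be the probability measure on $K$ obtained by choosing a child uniformly at each step, and let $v$ be admissible for $K$. The distance $d(z_n',z_{n+1}')=3r_n+r_{n+1}$ does not depend on the branch, so \eqref{grad} gives
\[
\int_K|v(z_n')-v(z_{n+1}')|^p\,d\nu\le Cr_n^{sp}(\beta_n^{-1}+\beta_{n+1}^{-1})\|v\|_\cF^p\le C2^{-n}\|v\|_\cF^p.
\]
Also $|v(z_1')|\le\|v\|_p$. Along each branch, $v(z_n')\ge1$ for large $n$, and hence
\[
1\le|v(z_1')|+\sum_n|v(z_n')-v(z_{n+1}')|.
\]
Taking norms in $L^p(\nu)$ and using \eqref{tri}, we obtain $1\le C\|v\|_\cF$.
\end{example}

\begin{proof}[Proof of Theorem \ref{sharp}]
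If \eqref{range} fails, then $\cF$ is covered by Example \ref{interval} (i), Example \ref{interval} (ii) or Example \ref{atoms}. This proves a). Part b) follows from Example \ref{cantor} when $\cF=N^s_{p,\infty}$, and from Example \ref{interval} (i) otherwise. Part c) is Example \ref{tree}.
\end{proof}

\end{document}
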